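\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=25truemm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{definition}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Def}{\overset{{\rm def}}{=}}

\begin{document}

\title[Noether numbers for group schemes]{On Noether numbers for\\ finite group schemes}
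\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the invariant rings of all representations of a finite group scheme $G$ are generated in uniformly bounded degree if and only if $G$ is linearly reductive. More precisely, let $c$ be the codimension of the largest subrepresentation of $V$ on which $G$ acts through a linearly reductive quotient. The Noether number of $V$ grows at least linearly with $c$, and it is bounded in terms of $c$. For a finite group, this determines the Noether number of every modular representation up to a factor depending only on the group order. We also prove a lower bound for vector invariants with the optimal slope $p-1$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Noether}, Noether proved that in characteristic zero the polynomial invariants of a finite group $G$ are generated in degrees at most $|G|$. For a representation $V$ of an affine group scheme $G$ over a field $k$, the \textit{Noether number} $\beta(G,V)$ is the least $d\ge 1$ such that $k[V]^G$ is generated in degrees at most $d$. Put $\beta(G)\Def\sup_V\beta(G,V)$. Fleischmann \cite{Fleischmann} and Fogarty \cite{Fogarty} extended the inequality $\beta(G)\le |G|$ to finite groups of order prime to the characteristic $p$. When $p$ divides $|G|$, Richman \cite{Richman96} proved that $\beta(G,V^m)$ grows at least linearly with $m$, where $V^m$ is the direct sum of $m$ copies of a faithful representation. Hence a finite group satisfies $\beta(G)<\infty$ exactly when it is linearly reductive.

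Kemper, Liedtke and Ott \cite{KLO} took up the problem for finite group schemes. They proved Noether's bound for the linearly reductive ones, and gave infinitesimal examples with $\beta(G)=\infty$. This leaves the analogue of Richman's theorem.

\begin{ques}(cf.\ \cite{KLO})\label{ques}
If a finite group scheme $G$ satisfies $\beta(G)<\infty$, must $G$ be linearly reductive?
\end{ques}

Even for finite groups, one can ask more precisely which representations have large Noether numbers. Symonds \cite{Symonds} gave an upper bound which is linear in $\dim V$, and all the Noether numbers of $\Z/p\Z$ are computed in \cite{FSSW}. For a general group, however, the earlier lower bounds known to us concern direct sums of many copies of one representation. They say nothing about large indecomposable representations.

We answer both questions. Throughout, $k$ is a field of characteristic $p>0$.

\begin{thm}(cf.\ Corollary \ref{cor:global})\label{thm-int:global}
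A finite $k$-group scheme $G$ satisfies $\beta(G)<\infty$ if and only if it is linearly reductive.
\end{thm}

Section \ref{sec:general} treats arbitrary representations. Let $c(G,V)$ be the least codimension of a subrepresentation of $V_{\overline{k}}$ on which $G_{\overline{k}}$ acts through a linearly reductive quotient. For a finite group, this is the codimension of the subspace fixed by all elements of $p$-power order.

\begin{thm}(cf.\ Theorem \ref{thm:main})\label{thm-int:main}
Let $G$ be a finite $k$-group scheme of order $g$, let $V$ be a representation, and put $c=c(G,V)$. Then
\[
\frac{c}{2g^2}-g^3\ \le\ \beta(G,V)\ \le\ F(g,c),
\]
where $F(g,c)$ depends only on $g$ and $c$. If $G$ is \'etale, then
\[
\frac{c+1}{5g^5}\ \le\ \beta(G,V)\ \le\ g^2(c+1).
\]
\end{thm}

Thus the Noether number is bounded on a family of representations of $G$ if and only if $c$ is. The new part is the lower bound; the upper bounds follow quickly from known results. We do not obtain a linear upper bound when $G$ is not \'etale.

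The lower bound rests on the following estimate. For a closed subgroup scheme $H$, let $s(H,V)$ be the dimension of the space of $H$-fixed vectors on which all $H$-invariant linear forms vanish.

\begin{thm}(cf.\ Theorem \ref{thm:key})
For $G$, $g$, $V$ as above and any closed subgroup scheme $H\subset G$, we have
\[
\beta(G,V)\ge \frac{p-1}{g}\bigl(s(H,V)-g^3\bigr).
\]
\end{thm}

To prove it, we differentiate invariants along these fixed vectors. Such a derivative is never a non-zero constant, so a product of many invariants has no non-zero derivative of small degree. On the other hand, interpolation along a free orbit produces an invariant with a non-zero derivative of very high order and of degree less than $g$. A faithful representation of an infinitesimal group scheme may have no free orbit. We deal with this by dividing $V$ by a subrepresentation of bounded dimension (Proposition \ref{prop:free}).

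Section \ref{sec:vector} concerns vector invariants. The slope of the linear bound in \cite{Richman96} depends on the group or on the representation. We replace it with the best possible one, for all finite group schemes.

\begin{thm}(cf.\ Theorem \ref{thm:vector})
Let $G$ be a finite $k$-group scheme which is not linearly reductive, and let $V$ be a faithful representation of dimension $n$. Then
\[
\beta(G,V^m)>(p-1)(m-n)\qquad\text{for all sufficiently large } m.
\]
\end{thm}

Finally, we remove the finiteness assumption.

\begin{thm}(cf.\ Theorem \ref{thm:affine})
An affine $k$-group scheme $G$ of finite type is linearly reductive if and only if $\sup_m\beta(G,V^m)<\infty$ for every representation $V$.
\end{thm}

The use of an element of order $p$ to detect indecomposable vector invariants goes back to Richman \cite{Richman90,Richman96}. The invariants in the last theorem are traces of long products of matrices. Domokos, Kuzmin and Zubkov \cite{DKZ} used such traces for the same purpose in the case of $\GL_n$ with $p\le n$.

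\section{Noether numbers of arbitrary representations}\label{sec:general}

\subsection{Preliminaries}

We first fix conventions and collect the known results that we need. Group schemes are affine and of finite type, and representations are finite dimensional. The formation of invariants commutes with field extensions. Hence $\beta(G,V)$ and $s(H,V)$ do not change when $k$ is replaced by $\overline{k}$, and neither does linear reductivity. \textit{We assume that $k$ is algebraically closed unless stated otherwise.}

The order of a finite group scheme $G$ is $|G|\Def\dim_k k[G]$, where $k[G]$ is the coordinate ring. Representations of $G$ are the same as modules over the dual algebra $k[G]^*$. Consequently, a subspace of dimension $d$ generates a subrepresentation of dimension at most $|G|d$. Dually, a subspace of codimension $d$ contains a subrepresentation of codimension at most $|G|d$. A proper quotient of $G$ has order at most $|G|/2$.

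\begin{prop}(cf.\ \cite{Nagata}, \cite[IV, \S3, 3.6 and 3.7]{DG})\label{prop:Nagata}
For a group scheme $G$, the following are equivalent.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item $G$ is linearly reductive.
\item $G^0$ is diagonalizable and the order of $G/G^0$ is prime to $p$.
\item $G$ has no closed subgroup scheme isomorphic to $\alpha_p$ or $\Z/p\Z$.
\end{enumerate}
\end{prop}

For the component group in (c)$\Rightarrow$(b), note that if $\gamma\in G(k)$ has order $p$ in $G/G^0$, then the unipotent part of $\gamma$ is a non-trivial element of $p$-power order.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item (\cite{Fleischmann,Fogarty,KLO}) A finite linearly reductive group scheme $\Gamma$ satisfies $\beta(\Gamma)\le|\Gamma|$.
\item (\cite{Symonds}) For a representation $W$ of a finite group $N$, we have
\[
\beta(N,W)\le\max\{|N|,\ (|N|-1)\dim W\}.
\]
\end{enumerate}
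\end{thm}

For finite groups, the following consequence is in \cite{Fleischmann}.

\begin{lem}\label{lem:relative}
Let $N\subset G$ be a normal subgroup scheme such that $\Gamma=G/N$ is finite and linearly reductive. Then $\beta(G,V)\le|\Gamma|\,\beta(N,V)$ for every representation $V$ of $G$.
\end{lem}

\begin{proof}
We may assume that $d=\beta(N,V)$ is finite. Let $E$ be the sum of the homogeneous parts of $k[V]^N$ of degrees $1,\dots,d$. The surjection $\Sym E\to k[V]^N$ remains surjective after taking $\Gamma$-invariants. Now apply Theorem \ref{thm:known}(1) to $(\Sym E)^{\Gamma}$.
\end{proof}

\begin{definition}
For a representation $V$ of a group scheme $H$, we put
\[
Z_H(V)\Def\{v\in V^H\mid\lambda(v)=0\text{ for all }\lambda\in(V^*)^H\},\qquad s(H,V)\Def\dim Z_H(V).
\]
\end{definition}

\begin{rem}\label{rem:Z}
\begin{enumerate}
\item If $V'\subset V$ is a subrepresentation, then $Z_H(V')\subset Z_H(V)$. Moreover, $Z_H$ commutes with direct sums.
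\item Let $H$ be $\alpha_p$ or $\Z/p\Z$. Then $k[H]^*=k[\xi]/(\xi^p)$, where $\xi$ generates the augmentation ideal. We have $V^H=\Ker\xi$ and $Z_H(V)=\Ker\xi\cap\im\xi$. Thus $s(H,V)$ is the number of Jordan blocks of $\xi$ of size at least two. Every block has size at most $p$, so
\[
\codim V^H\le(p-1)\,s(H,V).
\]
In particular, $s(H,V)>0$ if $H$ acts non-trivially.
\end{enumerate}
\end{rem}

For $v\in V$, we write $\partial_v$ for the derivation of $k[V]$ with $\partial_v\lambda=\lambda(v)$ for all $\lambda\in V^*$.

\begin{lem}\label{lem:vanishing}
Let $f\in k[V]^H$ and $v_1,\dots,v_r\in Z_H(V)$ with $r\ge1$. Then $\partial_{v_1}\cdots\partial_{v_r}f$ vanishes on $V^H$. In particular, it vanishes at the origin.
\end{lem}

\begin{proof}
Let $x\in V^H$. Translation by $x$ is $H$-equivariant, so the polynomial $z\mapsto f(x+z)$ is $H$-invariant. Its linear part $z\mapsto(\partial_zf)(x)$ is then an invariant linear form, and hence vanishes at $v_r$. This shows that $\partial_{v_r}f$ vanishes on the linear subspace $V^H$. The same holds for its derivatives along vectors of $V^H$.
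\end{proof}

\subsection{Free orbits}

This subsection supplies the invariants used in the lower bounds. Let $G$ be a finite group scheme of order $g$. We call a vector $x$ of a representation $W$ \textit{free} if its scheme-theoretic stabilizer is trivial. The orbit map $G\to W$, $\gamma\mapsto\gamma x$, is finite, so $x$ is free exactly when this map is a closed immersion. We write $k[W]_{\le d}$ for the space of polynomials of degree at most $d$.

\begin{lem}\label{lem:interpolation}
Let $x\in W$ be free, and let $M$ be any representation of $G$. Then evaluation at $x$ gives a surjection
\[
\bigl(k[W]_{\le g-1}\otimes M\bigr)^G\longrightarrow M.
\]
\end{lem}

\begin{proof}
The orbit map induces an equivariant surjection $k[W]\to k[G]$, where $G$ acts on itself by left translation. Let $E_j$ be the image of $k[W]_{\le j}$. Since $E_{j+1}=E_1E_j$, the chain $k=E_0\subset E_1\subset\cdots$ increases strictly until it reaches $k[G]$. Hence $E_{g-1}=k[G]$.

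The representation $k[G]$ is injective, and therefore projective because $G$ is finite (cf.\ \cite[I, 8.10]{Jantzen}). So $k[W]_{\le g-1}\to k[G]$ has an equivariant section, and
\[
\bigl(k[W]_{\le g-1}\otimes M\bigr)^G\longrightarrow\bigl(k[G]\otimes M\bigr)^G
\]
is surjective. The target is the space of equivariant morphisms $G\to M$. Evaluation at the identity identifies it with $M$.
\end{proof}

The point of the lemma is that the degree does not depend on $M$. Likewise, the bound in the next statement does not depend on $V$.

\begin{prop}\label{prop:free}
Every representation $V$ of $G$ has a subrepresentation $V_0$ with $\dim V_0\le g^3/2$ such that $V/V_0$ contains a vector which is free for the image of $G$ in $\GL(V/V_0)$.
\end{prop}

\begin{proof}
We first find a vector whose stabilizer fixes a large subspace. For $w\in V$ and $\lambda\in V^*$, let $\varphi_{\lambda,w}\in k[G]$ be the function $\gamma\mapsto\lambda(\gamma w-w)$. Put $L=k[G]\otimes V^*$ and consider
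\[
\Phi_w\colon L\longrightarrow k[G],\qquad a\otimes\lambda\longmapsto a\,\varphi_{\lambda,w}.
\]
This map depends linearly on $w$, and its image is the ideal of the stabilizer of $w$. Choose $x\in V$ for which $\Phi_x$ has the largest possible rank $r$, and let $S$ be the stabilizer of $x$. For every $w\in V$ we have
\[
\Phi_w(\Ker\Phi_x)\subset\im\Phi_x,
\]
since otherwise $\Phi_{x+tw}$ would have rank greater than $r$ for general $t\in k$. Hence $w\mapsto\Phi_w$ induces a linear map
\[
V\longrightarrow\Hom_k\bigl(L/\Ker\Phi_x,\ k[G]/\im\Phi_x\bigr).
\]
A vector $w$ lies in its kernel if and only if $\im\Phi_w\subset\im\Phi_x$, that is, if and only if $S$ fixes $w$. Therefore
\[
\codim V^S\le r(g-r)\le g^2/4.
\]

We now argue by induction on $g$. If $S$ is trivial, take $V_0=0$. Otherwise, let $V_1$ be the subrepresentation generated by a linear complement of $V^S$. Then $\dim V_1\le g^3/4$. As $V^S$ surjects onto $V/V_1$, the group scheme $S$ acts trivially on $V/V_1$. So the image of $G$ in $\GL(V/V_1)$ has order at most $g/2$. The induction hypothesis gives a suitable subrepresentation $V_0/V_1\subset V/V_1$ of dimension at most $g^3/16$. Then $\dim V_0\le g^3/4+g^3/16\le g^3/2$.
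\end{proof}

\subsection{The lower bound}

We keep the assumption that $G$ is finite of order $g$. We first bound $\beta(G,V)$ from below by the numbers $s(H,V)$, and then compare these numbers with $c(G,V)$.

\begin{thm}\label{thm:key}
For every representation $V$ of $G$ and every closed subgroup scheme $H\subset G$, we have
\[
\beta(G,V)\ge\frac{p-1}{g}\bigl(s(H,V)-g^3\bigr).
\]
\end{thm}

\begin{proof}
Put $\beta=\beta(G,V)$ and $l=s(H,V)-g^3$. We may assume that $l>0$.

\textit{Step 1: a differential operator.} Take $V_0$ as in Proposition \ref{prop:free}. Put $\overline{V}=V/V_0$, let $\overline{G}$ be the image of $G$ in $\GL(\overline{V})$, and let $x\in\overline{V}$ be free for $\overline{G}$. The orbit map gives a surjection $k[\overline{V}]\to k[\overline{G}]$. As $\dim k[\overline{G}]\le g$, the algebra $k[\overline{G}]$ is generated by the images of at most $g-1$ linear forms. Let $U\subset\overline{V}^*\subset V^*$ be the subrepresentation generated by these forms. Then $\dim U\le g(g-1)$. The image of $x$ in the quotient $W\Def U^*$ of $\overline{V}$ is still free for $\overline{G}$. We have inclusions
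\[
k[W]=\Sym U\subset k[\overline{V}]\subset k[V].
\]

Since $\dim U+\dim V_0\le g(g-1)+g^3/2\le g^3$, we can choose $v_1,\dots,v_l\in Z_H(V)$ which are annihilated by $U$ and are linearly independent in $\overline{V}$. Choose $y_1,\dots,y_l\in\overline{V}^*$ with $y_i(v_j)=\delta_{ij}$, and put
\[
D\Def(p-1)l,\qquad \Delta\Def\partial_{v_1}^{p-1}\cdots\partial_{v_l}^{p-1},\qquad \mu\Def y_1^{p-1}\cdots y_l^{p-1}.
\]
The operator $\Delta$ has order $D$ and is $k[W]$-linear. Moreover, $\Delta\mu=((p-1)!)^l\neq0$.

\textit{Step 2: an invariant with a derivative of small degree.} Let $M$ be the homogeneous part of degree $D$ of $k[\overline{V}]$. By Lemma \ref{lem:interpolation} for $\overline{G}$, there is an invariant tensor
\[
\sum_jb_j\otimes\mu_j\in k[W]_{\le g-1}\otimes M\qquad\text{with}\qquad\sum_jb_j(x)\mu_j=\mu.
\]
Then $f\Def\sum_jb_j\mu_j$ belongs to $k[V]^G$. The $\Delta\mu_j$ are constants, and $\Delta f=\sum_jb_j\,\Delta\mu_j$. This is a polynomial on $\overline{V}$ whose value at $x$ is $\Delta\mu$. Hence
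\begin{equation}\label{eq:small}
\Delta f\neq0\qquad\text{and}\qquad\deg\Delta f\le g-1.
\end{equation}

\textit{Step 3: derivatives of products.} Write $f$ as a linear combination of products $f_1\cdots f_r$ of homogeneous invariants with $1\le\deg f_i\le\beta$. By the Leibniz rule, $\Delta f$ is a linear combination of homogeneous polynomials
\[
(\Delta_1f_1)\cdots(\Delta_rf_r),
\]
where the $\Delta_i$ are monomials in $\partial_{v_1},\dots,\partial_{v_l}$ whose orders add up to $D$. Consider a non-zero term of this form. Each $\Delta_i$ has order at most $\beta$, so $r\ge D/\beta$. Each factor $\Delta_if_i$ vanishes at the origin: this follows from Lemma \ref{lem:vanishing} if $\Delta_i\ne1$, and from $\deg f_i\ge1$ if $\Delta_i=1$. The term therefore has degree at least $r$. Comparing with \eqref{eq:small}, we obtain $g-1\ge D/\beta$, which implies the theorem.
\end{proof}

\begin{lem}\label{lem:c}
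Suppose that $s(H,V)\le s$ for all closed subgroup schemes $H\subset G$. Then $c(G,V)\le2(p-1)gs$.
\end{lem}

\begin{proof}
We use induction on $g$. If $G$ is linearly reductive, then $c(G,V)=0$. Otherwise $G$ contains a subgroup scheme $H$ isomorphic to $\alpha_p$ or $\Z/p\Z$. By Remark \ref{rem:Z}(2), the subspace $V^H$ has codimension at most $(p-1)s$. It therefore contains a $G$-subrepresentation $V'$ whose codimension in $V$ is at most $(p-1)gs$.

As $H$ acts trivially on $V'$, the image $G'$ of $G$ in $\GL(V')$ has order at most $g/2$. Let $H'\subset G'$ be a closed subgroup scheme, with inverse image $\widetilde{H}\subset G$. By Remark \ref{rem:Z}(1),
\[
s(H',V')=s(\widetilde{H},V')\le s(\widetilde{H},V)\le s.
\]
The induction hypothesis gives $c(G',V')\le(p-1)gs$. Finally, $c(G,V)\le\codim V'+c(G',V')$.
\end{proof}

\subsection{Representations with bounded Noether numbers}

We now add the upper bounds and answer Question \ref{ques}. The following lemma is a standard application of Dade's system of parameters (cf.\ \cite{DK}).

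\begin{lem}\label{lem:uniform}
For a representation $W$ of a finite group scheme $N$, the number $\beta(N,W)$ is bounded in terms of $h=|N|$ and $n=\dim W$.
\end{lem}

\begin{proof}
The order $q$ of $N^0$ is a power of $p$, and $a^q=0$ for all $a$ in the maximal ideal of $k[N^0]$. Hence all $q$-th powers in $k[W]$ are $N^0$-invariant. Choose general linear forms $\lambda_1,\dots,\lambda_n$, so that $\gamma_1\lambda_1,\dots,\gamma_n\lambda_n$ are linearly independent for all $\gamma_1,\dots,\gamma_n\in N(k)$. Since $N=N^0\rtimes N(k)$, the polynomials
\[
P_i\Def\prod_{\gamma\in N(k)}(\gamma\lambda_i)^q
\]
are invariants of degree $h$. Their only common zero is the origin. So $k[W]$ is a free module of rank $h^n$ over the polynomial ring $A=k[P_1,\dots,P_n]$, with a homogeneous basis in degrees at most $n(h-1)$.

Let $\delta$ denote the coaction. The ring $k[W]^N$ is the kernel of the $A$-linear, degree-preserving map
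\[
k[W]\longrightarrow k[W]\otimes k[N],\qquad f\longmapsto\delta(f)-f\otimes1.
\]
This map is given by an $h^{n+1}\times h^n$ matrix whose entries have degree at most $n$ in the $P_i$. By Hermann's theorem \cite{Hermann,Seidenberg}, the kernel of a polynomial matrix over a field is generated in degrees bounded in terms of the number of variables, the size of the matrix and the degrees of its entries. These generators, together with the $P_i$, generate the algebra $k[W]^N$.
\end{proof}

\begin{thm}\label{thm:main}
Let $G$ be a finite group scheme of order $g$, let $V$ be a representation, and put $c=c(G,V)$.
\begin{enumerate}
\item We have $\beta(G,V)\ge c/(2g^2)-g^3$.
\item The number $\beta(G,V)$ is bounded above in terms of $g$ and $c$.
\item If $G$ is \'etale, then $(c+1)/(5g^5)\le\beta(G,V)\le g^2(c+1)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume that $c>0$. Then $G$ is not linearly reductive, so $p\le g$. Let $s$ be the maximum of the numbers $s(H,V)$. Lemma \ref{lem:c} gives $(p-1)s\ge c/(2g)$. By Theorem \ref{thm:key},
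\[
\beta(G,V)\ge\frac{c}{2g^2}-(p-1)g^2\ge\frac{c}{2g^2}-g^3.
\]

(2) By the definition of $c$, there is a normal subgroup scheme $N\subset G$ such that $G/N$ is linearly reductive and $\codim V^N\le c$. Let $W$ be the $N$-subrepresentation generated by a linear complement of $V^N$. Then $W+V^N=V$, so
\begin{equation}\label{eq:split}
V=W\oplus T\quad\text{for some }T\subset V^N,\qquad\dim W\le|N|\,c.
\end{equation}
Thus $k[V]^N=k[W]^N\otimes k[T]$, and Lemma \ref{lem:relative} gives
\begin{equation}\label{eq:upper}
\beta(G,V)\le|G/N|\,\beta(N,W).
\end{equation}
Now apply Lemma \ref{lem:uniform}.

(3) Here $N$ is a finite group. Theorem \ref{thm:known}(2) gives $\beta(N,W)\le|N|^2(c+1)$, and the upper bound follows from \eqref{eq:upper}. By (1) and $\beta(G,V)\ge1$, we have
\begin{equation}\label{eq:lower}
c\le2g^2\bigl(\beta(G,V)+g^3\bigr)\le4g^5\beta(G,V),
\end{equation}
which implies the lower bound.
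\end{proof}

\begin{cor}\label{cor:global}
Let $k$ be any field of characteristic $p$. A finite $k$-group scheme $G$ satisfies $\beta(G)<\infty$ if and only if it is linearly reductive.
\end{cor}

\begin{proof}
The ``if'' part is Theorem \ref{thm:known}(1). Suppose that $G$ is not linearly reductive, and take a faithful representation $V$ over $k$. Let $H\subset G_{\overline{k}}$ be isomorphic to $\alpha_p$ or $\Z/p\Z$. By Remark \ref{rem:Z}, we have $s(H,V_{\overline{k}}^m)\ge m$. Theorem \ref{thm:key} shows that $\beta(G,V^m)$ tends to infinity with $m$.
\end{proof}

The next consequence applies, for example, to $p$-groups and to simple groups of order divisible by $p$. It covers all their non-trivial indecomposable representations, and it shows that Symonds' bound has the correct order of magnitude for each of them.

\begin{cor}
Let $G$ be a finite group of order $g$ which is generated by elements of $p$-power order. If $V$ has no non-zero trivial direct summand, then
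\[
\beta(G,V)\ge\frac{\dim V}{4g^6}.
\]
\end{cor}

\begin{proof}
The only linearly reductive quotient of $G$ is the trivial one. So $N=G$ and $T=0$ in \eqref{eq:split}, whence $\dim V\le g\,c(G,V)$. Combine this with \eqref{eq:lower}.
\end{proof}

\section{Vector invariants}\label{sec:vector}

\subsection{The optimal slope for finite group schemes}

For direct sums of copies of one representation, the factor $1/g$ in Theorem \ref{thm:key} can be removed. The ring $k[V^r]^G$ is graded by the degrees in each of the $r$ vector arguments. If it is generated in degrees at most $\beta$, then it is generated by multihomogeneous elements of total degree at most $\beta$. We will use Lemma \ref{lem:vanishing} in the following form.

\begin{lem}\label{lem:Euler}
Let $f\in k[V^r]^H$ be multihomogeneous, and let $x=(x_1,\dots,x_r)\in(V^H)^r$. Suppose that for some $i$ we have $x_i\in Z_H(V)$, and that the degree $d_i$ of $f$ in the $i$-th argument is prime to $p$. Then $f(x)=0$.
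\end{lem}

\begin{proof}
The vector $w=(0,\dots,x_i,\dots,0)$ lies in $Z_H(V^r)$. Euler's identity and Lemma \ref{lem:vanishing} give $d_if(x)=(\partial_wf)(x)=0$.
\end{proof}

Let $G$ be a finite group scheme of order $g$ which is not linearly reductive, and let $V$ be a faithful representation of dimension $n$. Fix a subgroup scheme $H\subset G$ isomorphic to $\alpha_p$ or $\Z/p\Z$. By Remark \ref{rem:Z}(2), there is a non-zero vector $v\in Z_H(V)$. Choose a basis $u_1,\dots,u_n$ of $V$ such that $u_1=v$ and $u_1,\dots,u_h$ is a basis of $V^H$. We write the arguments of a polynomial on $V^{n+m}$ as $(x_1,\dots,x_n;z_1,\dots,z_m)$.

\begin{definition}
A multihomogeneous invariant $f\in k[V^{n+m}]^G$ is \textit{admissible} if it has degree at most $p-1$ in each $z_i$ and
\[
f(u_1,\dots,u_n;v,\dots,v)\neq0.
\]
Its \textit{weight} $w(f)$ is its total degree in $z_1,\dots,z_m$. We denote by $\nu(f)$ its total degree in $x_{h+1},\dots,x_n$. For $D\ge1$, let $\nu_D$ be the infimum of $\nu(f)$ over all $m$ and all admissible $f$ of weight $D$.
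\end{definition}

\begin{prop}\label{prop:nu}
\begin{enumerate}
\item We have $1\le\nu_1\le\nu_2\le\cdots\le g-1$.
\item If $D=(p-1)m$ with $m\ge1$, there is an admissible $f\in k[V^{n+m}]^G$ with $w(f)=D$ and $\nu(f)=\nu_D$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $V$ is faithful, the vector $(u_1,\dots,u_n)\in V^n$ is free. Apply Lemma \ref{lem:interpolation} to $M=(V^*)^{\otimes D}$ and to a multilinear form which does not vanish at $(v,\dots,v)$. We obtain an invariant on $V^{n+D}$ which is linear in each $z_i$, has degree at most $g-1$ in $(x_1,\dots,x_n)$, and does not vanish at $(u_1,\dots,u_n;v,\dots,v)$. One of its multihomogeneous components is admissible. Hence $\nu_D\le g-1$.

Suppose that $f$ is admissible with $w(f)>0$ and $\nu(f)=0$. Then $f$ does not involve $x_{h+1},\dots,x_n$, so it is non-zero at the $H$-fixed point $(u_1,\dots,u_h,0,\dots,0;v,\dots,v)$. This contradicts Lemma \ref{lem:Euler}. Hence $\nu_D\ge1$.

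Next, let $f$ be admissible, of degree $d\ge1$ in $z_i$. Substitute $t_1z_{i1}+\dots+t_dz_{id}$ for $z_i$, and take the coefficient of $t_1\cdots t_d$. The result is an invariant which is linear in each $z_{ij}$. It becomes $d!\,f$ when all the $z_{ij}$ are set equal to $z_i$. As $d<p$, it is admissible, with the same $w$ and $\nu$. So for every $D$ the value $\nu_D$ is attained by an admissible $f_D\in k[V^{n+D}]^G$ which is linear in each $z_i$.

Substituting $x_1$ for $z_{D+1}$ in $f_{D+1}$ gives an admissible invariant of weight $D$, because $u_1=v$. This does not change $\nu$, so $\nu_D\le\nu_{D+1}$. Thus (1) holds. For (2), divide the $D$ arguments $z_i$ of $f_D$ into $m$ groups of size $p-1$, and identify the arguments in each group.
\end{proof}

\begin{thm}\label{thm:vector}
For $G$ and $V$ as above, we have
\[
\beta(G,V^{n+m})>\frac{(p-1)m}{g-1}\qquad\text{for all }m\ge1,
\]
and $\beta(G,V^{n+m})>(p-1)m$ for all sufficiently large $m$.
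\end{thm}

\begin{proof}
Put $D=(p-1)m$ and $\beta=\beta(G,V^{n+m})$, and take $f$ as in Proposition \ref{prop:nu}(2). Write $f$ as a linear combination of products of multihomogeneous invariants of degree at most $\beta$, where each product has the same multidegree as $f$. One of these products, say $f_1\cdots f_r$, does not vanish at $(u_1,\dots,u_n;v,\dots,v)$. All its factors are then admissible, and
\[
\sum_jw(f_j)=D,\qquad\sum_j\nu(f_j)=\nu_D\le g-1.
\]
A factor of positive weight has $\nu\ge1$, so there are at most $g-1$ such factors. After renumbering, we have $w(f_1)\ge D/(g-1)$. Since
\begin{equation}\label{eq:weight}
\beta\ge\deg f_1\ge w(f_1)+\nu(f_1)>w(f_1),
\end{equation}
the first assertion follows.

By Proposition \ref{prop:nu}(1), there are integers $e$ and $D_0\ge1$ such that $\nu_{D'}=e$ for all $D'\ge D_0$. Suppose that $D\ge(g-1)D_0$. Then $w(f_1)\ge D_0$, and therefore $\nu(f_1)\ge e=\nu_D$. It follows that $\nu(f_j)=0$, and hence $w(f_j)=0$, for all $j\ge2$. Thus $w(f_1)=D$, and \eqref{eq:weight} gives the second assertion.
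\end{proof}

\begin{rem}
The slope $p-1$ cannot be increased. For the two-dimensional indecomposable representation $V$ of $\Z/p\Z$, Campbell and Hughes \cite{CH} proved that the invariants of $V^m$ are generated in degrees at most $\max\{p,(p-1)m\}$.
\end{rem}

\subsection{Group schemes of arbitrary dimension}

Theorem \ref{thm:vector} does not hold for all faithful representations in positive dimension. For instance, copies of the standard representation of $\GL_n$ have no non-constant invariants. We show that a suitable representation nevertheless always exists.

\begin{thm}\label{thm:affine}
Let $G$ be an affine group scheme of finite type over any field $k$ of characteristic $p$.
\begin{enumerate}
\item If $G$ is linearly reductive, then $\sup_m\beta(G,V^m)<\infty$ for every representation $V$.
\item Otherwise, there is a representation $V$ such that $\beta(G,V^{m+1})>(p-1)m$ for all $m\ge1$.
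\end{enumerate}
\end{thm}

\begin{proof}
(1) We may assume that $k=\overline{k}$. By Proposition \ref{prop:Nagata} and Lemma \ref{lem:relative}, we may also assume that $G$ is diagonalizable. Let $\Lambda$ be the finite set of weights of $V^*$. By Dickson's lemma, the monoid
\[
\Bigl\{a\in\Z_{\ge0}^{\Lambda}\ \Big|\ \sum_{\chi}a_\chi\chi=0\Bigr\}
\]
is generated by its elements with $\sum_\chi a_\chi\le d$, for some $d$. In a basis of weight vectors, $k[V^m]^G$ is spanned by invariant monomials. Each of them is a product of invariant monomials of degree at most $d$, and $d$ does not depend on $m$.

(2) Embed $G$ in some $\SL_r$ over $k$. Let $M$ be the restriction to $G$ of the first Steinberg module of $\SL_r$, and put $V\Def\End(M)$. Now pass to $\overline{k}$, and let $H\subset G$ be isomorphic to $\alpha_p$ or $\Z/p\Z$.

The Steinberg module is projective for the first Frobenius kernel of $\SL_r$ (cf.\ \cite[II, 10.2]{Jantzen}) and for $\SL_r(\F_p)$ (cf.\ \cite[Chapter 9]{Humphreys}). If $H\simeq\alpha_p$, then $H$ lies in the Frobenius kernel. If $H\simeq\Z/p\Z$, then the Jordan normal form shows that $H$ is conjugate to a subgroup of $\SL_r(\F_p)$. A projective representation of a finite group scheme restricts to a projective representation of each closed subgroup scheme. So $M$, and hence $V$, is projective for $H$. The trivial representation of $H$ is not projective, so it is not a direct summand of $V$. Therefore every $H$-invariant linear form on $V$ vanishes at the identity $1\in\End(M)$. In other words, $1\in Z_H(V)$.

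Consider the invariant
\[
f\Def\tr\bigl(X_0X_1^{p-1}\cdots X_m^{p-1}\bigr)\in k[V^{m+1}]^G,
\]
which has degree $(p-1)m+1$. Suppose that $\beta(G,V^{m+1})\le(p-1)m$. Then $f$ is a sum of products $f'f''$ of multihomogeneous invariants of positive degree, each product having the multidegree of $f$. Since $f$ is linear in $X_0$, one factor of each product, say $f''$, does not involve $X_0$. Its degree in some $X_i$ lies between $1$ and $p-1$, so $f''(1,\dots,1)=0$ by Lemma \ref{lem:Euler}. It follows that $\tr(X_0)=f(X_0,1,\dots,1)$ vanishes identically, which is absurd.
\end{proof}

\begin{cor}
An affine group scheme $G$ of finite type over an algebraically closed field of characteristic $p$ satisfies $\beta(G)<\infty$ if and only if it is finite and linearly reductive.
\end{cor}

\begin{proof}
The finite case is Corollary \ref{cor:global}. If $\dim G>0$, the quotient $G'$ of $G$ by a sufficiently high Frobenius kernel is smooth and of positive dimension. Bryant and Kemper \cite{BK} proved that every infinite linear algebraic group has $\beta=\infty$. Hence $\beta(G)\ge\beta(G')=\infty$.
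\end{proof}

\end{document}
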